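\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\G}{G^{\mathrm{fix}}}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Square Roots and Invariant Random Subgroups]{On Square Roots and Invariant Random Subgroups in Simple AF Full Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Dudko-Medynets classification of the ergodic invariant random subgroups of a simple AF full group. Apart from the trivial subgroup, each of them is the stabilizer of finitely many independent random points with ergodic distributions. The proof rests on the observation that every element of such a group has a square root with the same support. A pigeonhole argument in a cyclic $2$-group then replaces the classification of characters, as well as the double commutator lemma for invariant random subgroups. The number of ergodic measures need not be finite.
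\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a closed subset $\sub(G)$ of $\{0,1\}^G$. An {\it invariant random subgroup (IRS)} of $G$ is a Borel probability measure on $\sub(G)$ that is preserved by conjugation. The term is due to Ab\'ert-Glasner-Vir\'ag \cite{AGV}. The basic example is the {\it stabilizer distribution} of a probability measure-preserving action, that is, the law of the stabilizer of a random point.

Ergodic IRSs have been classified for several limits of finite permutation groups. Vershik \cite{Vershik2012} treated the finitary symmetric group, and Thomas-Tucker-Drob \cite{TTD2014,TTD2018} treated strictly diagonal limits of symmetric groups and inductive limits of alternating groups. Dudko-Medynets \cite{DM2019} considered simple block-diagonal limits of symmetric groups, also called simple AF full groups. Such a group $G$ acts on the path-space $X$ of a Bratteli diagram (see Section \ref{SectionPreliminaries}). Given $G$-invariant probability measures $\nu_1,\ldots,\nu_r$ on $X$, we write $\varphi_{\nu_1,\ldots,\nu_r}$ for the stabilizer distribution of the diagonal action on $(X^r,\nu_1\times\cdots\times\nu_r)$. For $r=0$ this is the Dirac measure at $G$. Our aim is to give an elementary proof of the following theorem.

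\begin{theorem}\label{TheoremMain}
Let $G$ be a simple AF full group acting on its path-space $X$.

(1) If $r\geq 0$ and $\nu_1,\ldots,\nu_r$ are ergodic $G$-invariant probability measures on $X$, with repetitions allowed, then $\varphi_{\nu_1,\ldots,\nu_r}$ is an ergodic IRS of $G$.

(2) Every ergodic IRS of $G$ other than $\delta_{\{e\}}$ is of this form.
\end{theorem}

The IRS $\varphi_{\nu_1,\ldots,\nu_r}$ does not depend on the order of the measures. Suppose that there are only finitely many ergodic measures $\mu_1,\ldots,\mu_k$. Then the IRSs in (1) are exactly the stabilizer distributions $\varphi_\alpha$ of the measures $\mu_1^{\alpha_1}\times\cdots\times\mu_k^{\alpha_k}$, $\alpha\in\mathbb Z_{\geq0}^k$, and we recover \cite[Theorem 1.1]{DM2019}. The statement without the finiteness assumption is also known. It follows from the work of Zheng \cite{Zheng}; see the discussion in \cite[Section 1.1]{DM2026}.

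The proof in \cite{DM2019} starts from the classification of the indecomposable characters of $G$ obtained in \cite{DM2013}. The proof of the strictly diagonal case in \cite{TTD2014} uses the Praeger-Saxl bound for primitive groups, together with an analysis of imprimitive and intransitive ones. The work closest to ours is that of Zheng \cite{Zheng}, and we follow her plan: first show that almost every subgroup is determined by its fixed point set, and then study that set by averaging over finite subgroups. She derives the first step \cite[Theorem 1.3]{Zheng} from a double commutator lemma for IRSs and from the results of Nekrashevych \cite{Nekrashevych} on alternating full groups. The proof of that lemma passes through regular conditional distributions, finite index subgroups of rigid stabilizers, and FC-groups.

We obtain the first step by a finite argument. An involution $t\in G$ lies in arbitrarily large cyclic $2$-groups supported on $\supp(t)$, and it belongs to every non-trivial subgroup of such a group. As a result, the event that we need to exclude has arbitrarily many pairwise disjoint conjugates (Lemma \ref{LemmaPigeonhole}). To our knowledge this use of roots is new. Taking commutators with an element that moves a support off itself is a classical device, going back to Higman \cite{Higman}. For the second step we compute the IRS from a single generic subgroup. This is the ergodic method of Vershik \cite{Vershik1974}, which was applied to IRSs in \cite{TTD2014} and \cite{Zheng}. One comparison between sampling with and without replacement shows that the fixed point set is finite, that its points are independent, and that product measures are ergodic.

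Beyond basic measure theory, we use only the reverse martingale theorem and the Krein-Milman theorem. The latter is not needed when there are finitely many ergodic measures. The roots come from the simplicity of the full group itself, so the argument does not cover the more general groups studied in \cite{Zheng}.

Section \ref{SectionPreliminaries} fixes the notation. Section \ref{SectionStabilizers} contains the argument with roots and the sampling estimate. Theorem \ref{TheoremMain} is deduced in Section \ref{SectionProof}.

\section{Preliminaries}\label{SectionPreliminaries}

We recall the definitions that we need. More on Bratteli diagrams and their full groups can be found in Herman-Putnam-Skau \cite{HPS} and Dudko-Medynets \cite{DM2013}.

\begin{definition}
A {\it Bratteli diagram} consists of non-empty finite sets of vertices $V_0=\{v_0\},V_1,V_2,\ldots$ and, for each $n$, finitely many edges going from $V_n$ to $V_{n+1}$. Every vertex has an outgoing edge, and every vertex except $v_0$ has an incoming edge. The {\it path-space} $X$ is the set of infinite paths that start at $v_0$.
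\end{definition}

The {\it $n$-cylinder} $[x]_n$ of $x\in X$ is the set of paths whose first $n$ edges are those of $x$. Any two cylinders are nested or disjoint, and the cylinders form a clopen base of a compact metrizable topology on $X$. The {\it tower} of $v\in V_n$ is the collection of $n$-cylinders whose paths pass through $v$. Let $\ell_n$ be the least number of cylinders in a tower of level $n$.

A permutation of the $n$-cylinders that preserves each tower acts on $X$ by replacing the first $n$ edges of a path and keeping the others. These homeomorphisms form a finite group $G_n$, which is the direct product of the symmetric groups of the towers, and $G_n\subset G_{n+1}$.

\begin{definition}
The group $G=\bigcup_n G_n$ is the {\it AF full group} of the diagram. We call it a {\it simple AF full group} if $G$ is simple, $X$ is infinite, and all $G$-orbits are dense.
\end{definition}

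The last two conditions are also part of the setting of \cite{DM2019}. There the diagram is {\it even}: for each $n$ there is $m>n$ such that each vertex of $V_n$ is joined to each vertex of $V_m$ by a positive even number of paths. From now on $G$ is a simple AF full group, and all measures are Borel probability measures.

For $S\subset G$, let $\fix(S)$ be the set of points of $X$ fixed by all elements of $S$, and put $\supp(g)=X\setminus\fix(g)$. The support of $g\in G_n$ is the union of the $n$-cylinders that $g$ moves. In particular, $\fix(S)$ is clopen when $S$ is finite. The pointwise stabilizer of a set $F\subset X$ is denoted by $\G(F)$. We say that $h\in G$ {\it displaces} a set $U\subset X$ if $hU\cap U=\varnothing$. Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

\begin{remark}\label{RemarkMinimal}
(1) All orbits are infinite, since they are dense. Hence invariant measures have no atoms. For each $q$, the clopen sets $\{x:|G_nx|\geq q\}$ increase to $X$. Since $|G_nx|$ is the size of the tower containing $[x]_n$, compactness gives $\ell_n\to\infty$.

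(2) Let $U\subset X$ be non-empty and clopen. The open sets $G_mU$ increase to $X$, so $G_mU=X$ for some $m$. Thus $U$ meets every $G_m$-orbit. A $G$-orbit contains infinitely many $G_m$-orbits, so it has infinitely many points in $U$.
\end{remark}

We write $\PP_n$ for probability with respect to a uniformly distributed element $g\in G_n$. Suppose that $G$ acts on a probability space $(Y,\nu)$ and preserves $\nu$. Averaging over $G_n$ is the conditional expectation onto the $\sigma$-algebra of $G_n$-invariant sets, and these $\sigma$-algebras decrease to the $\sigma$-algebra $\mathcal I$ of $G$-invariant sets. By the reverse martingale theorem, every measurable set $A\subset Y$ satisfies
\begin{equation}\label{EqErgodic}
\lim_{n\to\infty}\PP_n(gy\in A)=\mathbb E_\nu(1_A\mid\mathcal I)(y)\quad\mbox{for $\nu$-almost every }y.
\end{equation}
If $\nu$ is ergodic, the limit is $\nu(A)$. Recall also that the ergodic measures are the extreme points of the convex set of invariant measures.

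\section{Pointwise Stabilizers and Orbit Averages}\label{SectionStabilizers}

We first show that every IRS of $G$ is concentrated on pointwise stabilizers. The simplicity of $G$ is used only in the next lemma.

\begin{lemma}\label{LemmaRoots}
Every $g\in G$ can be written as $g=(ba)^2$, where $a,b\in G$ are supported in $\supp(g)$ and $a^2=e$. If $g^2=e$, we can also arrange that $b^2=e$.
\end{lemma}

\begin{proof}
Choose $n$ with $g\in G_n$ and $\ell_n\geq2$. An infinite simple group is perfect, so $G_n\subset[G_m,G_m]$ for some $m>n$. Thus the elements of $G_n$ induce even permutations on all towers of level $m$. A transposition in the tower of $v\in V_n$ acts on the tower of $w\in V_m$ as a product of disjoint transpositions, one for each path from $v$ to $w$. The number of these paths is therefore even. For all $v$ and $w$, arrange them in pairs, and color one path of each pair red and the other blue. Give each $x\in X$ the color of its segment between the levels $n$ and $m$.

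The element $g$ does not change this segment, and whether $x\in\supp(g)$ depends only on the first $n$ edges of $x$. Hence we can define $a,b\in G_m$ as follows. The element $a$ replaces the segment by its partner when $x\in\supp(g)$, and fixes all other points. The element $b$ agrees with $g$ on the red points and fixes the blue ones. Then $aba$ agrees with $g$ on the blue points and fixes the red ones, so $g=b\cdot aba$. The remaining assertions are clear from the construction.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{LemmaPigeonhole}
Let $\varphi$ be an IRS of $G$. Then $\varphi$-almost every subgroup $H$ has the following property:
\begin{equation}\tag{$*$}\label{EqStar}
\mbox{if $t\in G$, $t^2=e$, and $h\in H$ displaces $\supp(t)$, then $[t,h]\in H$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $t,h\in G$ such that $t^2=e$ and $h$ displaces $\supp(t)$. Since $G$ is countable, it is enough to prove that the set
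$$\mathcal E=\{H\in\sub(G): h\in H,\ [t,h]\notin H\}$$
is null. Let $N\geq2$ be a power of $2$. Taking square roots repeatedly by Lemma \ref{LemmaRoots}, we find $c\in G$ supported in $\supp(t)$ with $c^{N/2}=t$. The elements $c$ and $hc^{-1}h^{-1}$ have disjoint supports, so they commute. Their product $d=[c,h]$ therefore commutes with $c$ and satisfies $d^i=[c^i,h]$ for all $i$. In particular,
$$c^ihc^{-i}=d^ih,\qquad d^{N/2}=[t,h],\qquad d^N=e.$$
It follows that conjugation by $c^i$ maps $\mathcal E$ onto
$$\mathcal E_i=\{H\in\sub(G): d^ih\in H,\ d^{N/2}\notin H\}.$$

Suppose that $H\in\mathcal E_i\cap\mathcal E_j$ with $0\leq i<j<N$. Then $d^{j-i}\in H$. As $N$ is a power of $2$, the number $\gcd(j-i,N)$ divides $N/2$. Hence $d^{N/2}\in H$, which is a contradiction. So $\mathcal E_0,\ldots,\mathcal E_{N-1}$ are disjoint sets of measure $\varphi(\mathcal E)$, and $\varphi(\mathcal E)\leq 1/N$. Now let $N\to\infty$.
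\end{proof}

The next two statements concern a single subgroup and involve no measure.

\begin{lemma}\label{LemmaInvolutions}
Let $H$ satisfy \eqref{EqStar}. If $t\in G$, $t^2=e$, and some $h\in H$ displaces $\supp(t)$, then $t\in H$.
\end{lemma}

\begin{proof}
Put $U=\supp(t)$. By Lemma \ref{LemmaRoots}, $t=b\cdot aba$, where $a$ and $b$ are supported in $U$ and $a^2=b^2=e$. By \eqref{EqStar}, the element $h'=aha=[a,h]h$ lies in $H$. It displaces $U$, because $h'U=hU$. Applying \eqref{EqStar} twice more, and using that $a$ commutes with $hbh^{-1}$, we see that $H$ contains
$$[b,h]=b\cdot hbh^{-1}\qquad\mbox{and}\qquad[aba,h']=aba\cdot hbh^{-1}.$$
Hence $t=[b,h][aba,h']^{-1}\in H$.
\end{proof}

\begin{proposition}\label{PropositionStabilizer}
If $H$ satisfies \eqref{EqStar}, then $H=\G(F)$, where $F=\fix(H)$.
\end{proposition}

\begin{proof}
If $x\neq y$ lie in the same $G$-orbit, then for all large $n$ the cylinders $[x]_n$ and $[y]_n$ are distinct members of one tower. Let $(x\;y)_n\in G_n$ be their transposition. We claim that if $x,y\notin F$, then $(x\;y)_n\in H$ for all large $n$.

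A group is never the union of two proper subgroups, so some $h\in H$ moves both $x$ and $y$. By Remark \ref{RemarkMinimal}(2), there is a point $z\in Gx\cap\supp(h)$ different from $x$, $y$, $h^{\pm1}x$ and $h^{\pm1}y$. Then $h$ displaces both $\{x,z\}$ and $\{y,z\}$. By continuity, it displaces $[x]_n\cup[z]_n$ and $[y]_n\cup[z]_n$ for all large $n$. By Lemma \ref{LemmaInvolutions}, $H$ contains $(x\;z)_n$ and $(y\;z)_n$. So it contains $(x\;y)_n=(x\;z)_n(y\;z)_n(x\;z)_n$, as claimed.

Clearly $H\subset\G(F)$. An element of $\G(F)\cap G_m$ is a product of transpositions of $m$-cylinders disjoint from $F$, so it remains to show that each such transposition $t\in G_m$ lies in $H$. Let $C$ and $tC$ be the cylinders that it exchanges. By the claim, for each $x\in C$ there is $n(x)\geq m$ with $(x\;tx)_{n(x)}\in H$. Finitely many of the cylinders $[x]_{n(x)}$ cover $C$, and the maximal ones among them partition $C$. The product of the corresponding elements $(x\;tx)_{n(x)}$ is $t$.
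\end{proof}

We turn to averages. A random element of $G_n$ moves distinct points almost independently.

\begin{lemma}\label{LemmaSampling}
If $x_1,\ldots,x_r\in X$ are distinct and $A_1,\ldots,A_r\subset X$ are clopen, then
$$\PP_n(gx_1\in A_1,\ldots,gx_r\in A_r)-\prod_{i=1}^r\PP_n(gx_i\in A_i)\longrightarrow0\quad\mbox{as }n\to\infty.$$
\end{lemma}

\begin{proof}
Take $n$ so large that the cylinders $[x_i]_n$ are distinct and each $A_i$ is a union of $n$-cylinders. Choose $C_1,\ldots,C_r$ independently, with $C_i$ uniform in the tower containing $[x_i]_n$. The product above is the probability that $C_i\subset A_i$ for all $i$. The group $G_n$ acts transitively on the outcomes in which the $C_i$ are distinct. So the first term is the probability of the same event, conditioned on the $C_i$ being distinct. The two differ by at most the probability that the condition fails, which is at most $r^2/\ell_n$. This tends to $0$ by Remark \ref{RemarkMinimal}(1).
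\end{proof}

\begin{proposition}\label{PropositionProducts}
If $\nu_1,\ldots,\nu_r$ are ergodic invariant measures on $X$, then $\nu=\nu_1\times\cdots\times\nu_r$ is ergodic for the diagonal action of $G$.
\end{proposition}

\begin{proof}
The $\nu_i$ have no atoms, so $\nu$-almost every point has distinct coordinates. Let $A=A_1\times\cdots\times A_r$ with all $A_i$ clopen. Apply \eqref{EqErgodic} to $\nu$ and to each $\nu_i$. Lemma \ref{LemmaSampling} then shows that $\mathbb E_\nu(1_A\mid\mathcal I)=\prod_i\nu_i(A_i)$ almost everywhere. The functions $1_A$ span a dense subspace of $L^2(\nu)$, so every invariant function in $L^2(\nu)$ is constant.
\end{proof}

\section{Proof of the classification theorem}\label{SectionProof}

The stabilizer map $X^r\to\sub(G)$ is equivariant, so Part (1) of Theorem \ref{TheoremMain} follows from Proposition \ref{PropositionProducts}.

To prove Part (2), let $\varphi$ be an ergodic IRS of $G$. For a finite set $S\subset G$, put $\Omega_S=\{K\in\sub(G):S\subset K\}$. This countable family is closed under finite intersections and generates the Borel $\sigma$-algebra. Hence a measure on $\sub(G)$ is determined by its values on the sets $\Omega_S$.

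By Lemma \ref{LemmaPigeonhole} and \eqref{EqErgodic}, there is a subgroup $H$ that satisfies \eqref{EqStar} and for which $\PP_n(gHg^{-1}\in\Omega_S)\to\varphi(\Omega_S)$ for every $S$. Put $F=\fix(H)$. By Proposition \ref{PropositionStabilizer}, $gHg^{-1}=\G(gF)$ for all $g\in G$. Therefore,
\begin{equation}\label{EqMain}
\varphi(\Omega_S)=\lim_{n\to\infty}\PP_n\big(gF\subset\fix(S)\big)\quad\mbox{for every finite }S\subset G.
\end{equation}

\medskip
\noindent{\it Case 1: $F$ is infinite.} Let $s\in G\setminus\{e\}$. By Remark \ref{RemarkMinimal}(2), there is $m$ such that $\supp(s)$ meets every $G_m$-orbit. So for $n\geq m$ and $x\in X$, each coset $G_mg$ in $G_n$ contains an element that sends $x$ into $\supp(s)$. This gives $\PP_n(gx\in\fix(s))\leq1-1/|G_m|$. Applying Lemma \ref{LemmaSampling} to $r$ distinct points of $F$, we obtain from \eqref{EqMain} that
$$\varphi(\Omega_{\{s\}})\leq\big(1-1/|G_m|\big)^r\quad\mbox{for every }r.$$
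Thus $\varphi(\Omega_{\{s\}})=0$ for all $s\neq e$, that is, $\varphi=\delta_{\{e\}}$.

\medskip
\noindent{\it Case 2: $F$ consists of $r\geq0$ points $x_1,\ldots,x_r$.} The law of $gx_i$ under $\PP_n$ is a $G_n$-invariant measure on $X$. Along a subsequence of $n$, these laws converge weakly to $G$-invariant measures $\nu_i$, $i=1,\ldots,r$. Since $\fix(S)$ is clopen, \eqref{EqMain} and Lemma \ref{LemmaSampling} give
\begin{equation}\label{EqProduct}
\varphi(\Omega_S)=\prod_{i=1}^r\nu_i(\fix(S))=\varphi_{\nu_1,\ldots,\nu_r}(\Omega_S)\quad\mbox{for every finite }S\subset G.
\end{equation}
Hence $\varphi=\varphi_{\nu_1,\ldots,\nu_r}$, and it remains to make the $\nu_i$ ergodic.

If there are finitely many ergodic measures, write each $\nu_i$ as a convex combination of them and expand the product $\nu_1\times\cdots\times\nu_r$. This expresses $\varphi$ as a finite convex combination of the IRSs from Part (1). Being an extreme point, $\varphi$ equals one of them.

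In general, consider the set of invariant measures $\nu$ on $X$ such that $\varphi_{\nu,\nu_2,\ldots,\nu_r}=\varphi$. It contains $\nu_1$, and it is weakly closed by the product formula in \eqref{EqProduct}. It is a face of the compact convex set of invariant measures, because $\varphi$ is extreme and $\nu\mapsto\varphi_{\nu,\nu_2,\ldots,\nu_r}$ is affine. By the Krein-Milman theorem this face has an extreme point, which is then an ergodic measure. Replace $\nu_1$ by it, and treat $\nu_2,\ldots,\nu_r$ in the same way, one at a time. This proves Theorem \ref{TheoremMain}. \qed

\end{document}
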